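\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{exm}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm{P}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The log-Sobolev constant of boundary-driven exclusion\\on an arbitrary network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric exclusion process, with any number of species, on a finite network connected to reservoirs of different compositions. Its steady state is not reversible, has long-range correlations and is in general not explicit. We show that its log-Sobolev constant is of order $\lambda^{-1}\ln(1/p)$ and that its Poincaré constant is of order $\lambda^{-1}$. Here $\lambda$ is the principal eigenvalue of a single particle killed at the reservoirs and $p$ is the density of the rarest species. The implied factors depend only on the ratios between the reservoir densities, which may be arbitrarily large, and this dependence cannot be removed. The proof combines an approximate tensorization of entropy for the steady state with a moving particle lemma for measures that are not exchangeable.
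\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Overview}

Let $\cL$ generate an irreducible Markov chain on a finite set, with invariant law $\mu$ and Dirichlet form $\cE(f)=-\mu(f\cL f)$. Its log-Sobolev and Poincaré constants are the smallest numbers $\CLS$ and $\CP$ such that, for all $f$,
\[
\Ent_\mu(f^2)\le \CLS\,\cE(f),\qquad \Var_\mu(f)\le \CP\,\cE(f),
\]
where $\Ent_\mu(f)=\mu(f\ln f)-\mu(f)\ln\mu(f)$. They satisfy $\CLS\ge2\CP$, and they control hypercontractivity and the decay of entropy and variance \cite{DSC}. We determine the order of both for the symmetric exclusion process with reservoirs, the basic model of a system that carries a stationary current \cite{Derrida}.

A \emph{network} is a finite set $V$ with conductances $c_{xy}=c_{yx}\ge0$ and reservoir rates $\kappa_x\ge0$, such that each connected component of the graph $\{c_{xy}>0\}$ meets $\partial V=\{x:\kappa_x>0\}$. Let $S$ be a finite set of species with $|S|\ge2$. For $x\in\partial V$, let $\rho_x$ be a probability measure on $S$ with full support. The process lives on $S^V$ and is generated by
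\begin{equation}\label{eq:L}
\cL f(\eta)=\sum_{\{x,y\}}c_{xy}\nabla_{xy}f(\eta)
+\sum_{x\in\partial V}\kappa_x\sum_{a\in S}\rho_x(a)\bigl(f(\eta^{x\leftarrow a})-f(\eta)\bigr).
\end{equation}
Here $\nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta)$, the configuration $\eta^{xy}$ is $\eta$ with the coordinates $x$ and $y$ exchanged, and $\eta^{x\leftarrow a}$ is $\eta$ with the coordinate $x$ set to $a$. Ordinary exclusion is the case $S=\{0,1\}$. The chain is irreducible. We write $\mu$ for its steady state and $P_t=e^{t\cL}$ for its semigroup.

When all the $\rho_x$ coincide, $\mu$ is a product measure and the chain is reversible. The equilibrium theory is well developed: see Lee and Yau \cite{LeeYau} for the diffusive log-Sobolev inequality of the closed system, and Salez \cite{Salez} for the open system on general networks. When the $\rho_x$ differ, $\mu$ has long-range correlations \cite{Spohn}. The closest results in this case are of three kinds.

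First, Gonçalves, Jara, Marinho and Menezes \cite{GJMM} prove a log-Sobolev inequality with constant $O(N^2)$ on a segment of length $N$. It holds for product measures with a Lipschitz profile, and the steady state is not of this form. Second, for two species, mixing times are known on the segment \cite{GNS,Tran}, and Schulman and Sinclair \cite{SS} study mixing times and spectra on general graphs. Without reversibility, such information does not bound the Dirichlet form from below. Third, for two species $\mu$ is strongly Rayleigh \cite{BBL}, and Hermon and Salez \cite{HS} prove modified log-Sobolev inequalities for such measures. These concern auxiliary chains built from the measure, rather than \eqref{eq:L}. To our knowledge, the order of $\CLS$ for unequal reservoirs has not been determined in the literature, even on the segment.

Our upper bounds come from two independent estimates.
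\begin{itemize}
\item The entropy under $\mu$ is bounded by a sum of one-site entropies, with a constant that does not depend on the network. We prove this by showing that this sum is dissipated by the dynamics at least as fast as the entropy, up to a constant. The reason is that an exchange has no effect on two sites in the same state.
\item A one-site update can be carried to a reservoir by exchanges, at a cost comparable to that at equilibrium. Exchanges do not preserve $\mu$, and the usual argument may lose a factor exponential in the length of the path. We avoid this loss by travelling along a random set of sites on which $\mu$ is exactly exchangeable.
\end{itemize}

The statements are collected in the next three subsections. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. The moving particle lemma is proved in Appendix~\ref{sec:moving}.

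\subsection{The log-Sobolev and Poincaré constants}

The network enters only through the number
\[
\lambda=\min_{u\ne0}\frac{Q(u)}{\sum_xu_x^2}>0,\qquad
Q(u)=\sum_{\{x,y\}}c_{xy}(u_x-u_y)^2+\sum_x\kappa_xu_x^2,
\]
which is the principal eigenvalue of a random walk with jump rates $c$ and killing rates $\kappa$. The reservoirs enter through the following two parameters.

\begin{assu}\label{assu:K}
The probability measure $m$ on $S$ and the number $K\ge1$ satisfy
\[
K^{-1}m(a)\le\rho_x(a)\le K\,m(a)\qquad\text{for all }x\in\partial V,\ a\in S.
\]
We set $p=\min_am(a)\in(0,1/2]$.
\end{assu}

Such a pair $(m,K)$ always exists. The number $K$ measures the strength of the driving, and it is not required to be close to $1$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{assu:K}, for every network and every set of species,
\[
\frac{\ln(1/p)}{33K^2\lambda}\le\CLS\le A_K\frac{\ln(1/p)}{\lambda},
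\qquad
\frac1\lambda\le\CP\le\frac{A_K}{\lambda},
\]
where $A_K\le\exp\bigl(C\ln^2(2K)\bigr)$ and $C$ is a universal constant.
\end{thm}

An explicit value of $A_K$ is given in \eqref{eq:AK}. The time-reversed chain, whose rates involve $\mu$, has the same Dirichlet form. The following consequences therefore hold in both time directions.

\begin{cor}\label{cor:dynamics}
Let $T=A_K\lambda^{-1}\ln(1/p)$. For all $t\ge0$ and $f\ge0$,
\[
\Ent_\mu(P_tf)\le e^{-2t/T}\Ent_\mu(f),\qquad
\|P_tf\|_{L^{q}(\mu)}\le\|f\|_{L^2(\mu)}\quad\text{with }q=1+e^{2t/T}.
\]
Moreover, if $s\ge0$ and $t\ge T\ln\bigl(1+|V|\ln(K/p)\bigr)+2sA_K/\lambda$, then
\[
\max_{\eta,\eta'}\left|\frac{P_t(\eta,\eta')}{\mu(\eta')}-1\right|\le e^{2-2s}.
\]
\end{cor}

\begin{exm}
Take $V=\{1,\dots,N\}^d$ with unit nearest-neighbour conductances, and let $\kappa_x$ be the number of neighbours of $x$ in $\mathbb Z^d\setminus V$. Then $\lambda=4d\sin^2\frac{\pi}{2(N+1)}$. Let $S=\{0,1\}$, with reservoir densities anywhere in $[\delta,1-\delta]$. Assumption~\ref{assu:K} holds with $m$ uniform and $K=1/(2\delta)$. Hence $\CLS$ is of order $N^2/d$, up to factors depending only on $\delta$. No regularity of the boundary data is needed.
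\end{exm}

\begin{exm}
On the segment with slow reservoirs, $\kappa_1=\kappa_N=N^{-\vartheta}$ with $\vartheta\ge0$, the quantity $1/\lambda$ is of order $N^2+N^{1+\vartheta}$. If the two reservoir densities are $\varepsilon$ and $2\varepsilon$, with $\varepsilon\le1/4$, we can take $K=2$ and $p=\varepsilon$. Then $\CLS$ is of order $(N^2+N^{1+\vartheta})\ln(1/\varepsilon)$, up to universal factors.
\end{exm}

\subsection{Tensorization and moving particles}

We now state the two estimates behind Theorem~\ref{thm:main}. Let $\Ent_xf(\eta)$ and $\Var_xf(\eta)$ be the entropy and the variance, under $m$, of the function $a\mapsto f(\eta^{x\leftarrow a})$. The first estimate is an approximate tensorization of entropy, in the terminology of \cite{CMT}.

\begin{thm}\label{thm:tensor}
Under Assumption~\ref{assu:K}, for every $f\ge0$,
\[
\Ent_\mu(f)\le2K^7\sum_{x\in V}\mu(\Ent_xf).
\]
\end{thm}

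The second is a moving particle lemma. Throughout, $\|\cdot\|$ is the norm of $L^2(\mu)$.

\begin{prop}\label{prop:moving}
Under Assumption~\ref{assu:K}, for all distinct sites $x_0,\dots,x_\ell$ and all $f$,
\[
\|\nabla_{x_0x_\ell}f\|\le M_K\sum_{i=1}^{\ell}\|\nabla_{x_{i-1}x_i}f\|,
\]
where, with $\theta=\log_2(2K^3)$ and $0^0=1$,
\begin{equation}\label{eq:MK}
M_K^2=4K^4\sum_{r\ge1}r(2r)^{2\theta}(1-K^{-2})^{r-1}.
\end{equation}
\end{prop}

\begin{rem}
For an exchangeable measure the inequality is classical, with constant $2$. For two species and product measures with bounded site disorder, a moving particle lemma is due to Quastel and Yau, see \cite{Quastel}. We need the present form, with a sum of norms on the right, because it allows arbitrary conductances.
\end{rem}

\subsection{Dependence on the driving}

For two species at equilibrium, $\CP=1/\lambda$ at every density \cite{Salez}. Out of equilibrium there is no universal comparison between these two quantities.

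\begin{prop}\label{prop:tree}
For every $n\ge1$ there are a network and reservoirs, with $S=\{0,1\}$ and $K=2^{n+1}$, for which $\lambda\CP\ge n^2/100$.
\end{prop}

\begin{rem}
The best possible $A_K$ thus lies between $c\ln^2K$ and $\exp(C\ln^2(2K))$. We do not determine its growth. Reservoirs from which some species is absent are not covered.
\end{rem}

\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{The steady state as a mixture}

We begin by writing $\mu$ as a mixture of product measures. Representations of this kind are known, see \cite{FG} for exclusion and \cite{GRT} for related models. We include the short argument.

Let $\mathcal P$ be the set of probability measures on $S$, and let $\cR=\{\rho_x:x\in\partial V\}$. For $f:S^V\to\mathbb R$ and $\xi\in\mathcal P^V$, set
\[
\hat f(\xi)=\nu_\xi(f),\qquad \nu_\xi=\bigotimes_{x\in V}\xi_x.
\]
The function $\hat f$ is affine in each coordinate. A \emph{move} is one of the following maps $\Theta$ of $\mathcal P^V$: an exchange $\xi\mapsto\xi^{xy}$, with rate $r_\Theta=c_{xy}$, or a reset $\xi\mapsto\xi^{x\leftarrow\rho_x}$ at $x\in\partial V$, with rate $r_\Theta=\kappa_x$. Define
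\[
\hat\cL g(\xi)=\sum_\Theta r_\Theta\bigl(g(\Theta\xi)-g(\xi)\bigr).
\]
Integrating \eqref{eq:L} against $\nu_\xi$ gives
\begin{equation}\label{eq:intertwine}
\widehat{\cL f}=\hat\cL\hat f\qquad\text{on }\mathcal P^V.
\end{equation}
The moves preserve the finite set $\cR^V$, so $\hat\cL$ has an invariant probability measure $\hat\mu$ on that set. By \eqref{eq:intertwine}, the probability measure $f\mapsto\hat\mu(\hat f)$ is invariant for $\cL$. Therefore
\begin{equation}\label{eq:mixture}
\mu=\sum_{\xi\in\cR^V}\hat\mu(\xi)\,\nu_\xi.
\end{equation}

For $A\subset V$, let $\mu^A$ be the law obtained from $\mu$ by resampling the coordinates in $A$ independently according to $m$. It is invariant under permutations of these coordinates. By \eqref{eq:mixture} and Assumption~\ref{assu:K},
\begin{equation}\label{eq:energy}
K^{-|A|}\mu^A\le\mu\le K^{|A|}\mu^A.
\end{equation}

\subsection{Approximate tensorization}

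For numbers $s,t>0$ and functions $u,v:S\to(0,\infty)$, define
\begin{align*}
b(t,s)&=t\ln(t/s)-t+s,\\
B(v,u)&=\Ent_m(v)-\Ent_m(u)-m\Bigl((v-u)\ln\frac{u}{m(u)}\Bigr).
\end{align*}
These are the first-order Taylor remainders of the convex functions $t\ln t$ and $\Ent_m$, so they are non-negative. The following lemma compares them.

\begin{lem}\label{lem:bregman}
Let $\alpha,\beta\in\cR$, and let $u,v>0$ satisfy $\beta(u)=\beta(v)$. Then
\[
b\bigl(\alpha(v),\alpha(u)\bigr)\le\tfrac12K^7B(v,u).
\]
\end{lem}

\begin{proof}
Put $z=\beta(u)=\beta(v)$. Let $\pi=u\beta/z$ and $\pi'=v\beta/z$, which are probability measures, and let $H=\pi'(\ln(v/u))$ be the relative entropy of $\pi'$ with respect to $\pi$. Minimizing explicitly over $r$, and using $b\ge0$ and $m\ge\beta/K$, we get
\[
B(v,u)=m\Bigl(v\ln\frac{v/m(v)}{u/m(u)}\Bigr)
=\min_{r>0}m\bigl(b(v,ru)\bigr)
\ge\frac1K\min_{r>0}\beta\bigl(b(v,ru)\bigr)=\frac{zH}{K}.
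\]
The function $w=\alpha/\beta$ takes values in $[K^{-2},K^2]$. Hence $\alpha(u)\ge K^{-2}z$, and Pinsker's inequality gives
\[
\bigl(\alpha(v)-\alpha(u)\bigr)^2=z^2\bigl(\pi'(w)-\pi(w)\bigr)^2\le\tfrac12K^4z^2H.
\]
Since $b(t,s)\le(t-s)^2/s$, we obtain $b(\alpha(v),\alpha(u))\le\frac12K^6zH$, and the claim follows.
\end{proof}

The next proof is a semigroup interpolation in the manner of Bakry and Émery \cite{BGL}, carried out for $\hat\cL$.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
By continuity we may assume that $f>0$. By \eqref{eq:mixture},
\begin{equation}\label{eq:split}
\Ent_\mu(f)=\sum_\xi\hat\mu(\xi)\Ent_{\nu_\xi}(f)+\Ent_{\hat\mu}(\hat f).
\end{equation}
Entropy tensorizes under the product measure $\nu_\xi$. Moreover $\xi_x\le Km$ implies $\Ent_{\xi_x}\le K\Ent_m$, by the Holley--Stroock argument \cite{HolleyStroock}. The first term of \eqref{eq:split} is therefore at most $K\sum_x\mu(\Ent_xf)$.

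For the second term, let $g_t=\widehat{P_tf}$. By \eqref{eq:intertwine}, $\partial_tg_t=\hat\cL g_t$ on $\mathcal P^V$. For $\xi\in\cR^V$, a site $x$ and a move $\Theta$, define two positive functions on $S$, which also depend on $t$:
\[
u_{x,\xi}(a)=g_t(\xi^{x\leftarrow\delta_a}),\qquad
v^\Theta_{x,\xi}(a)=g_t\bigl(\Theta(\xi^{x\leftarrow\delta_a})\bigr).
\]
Then $\partial_tu_{x,\xi}=\sum_\Theta r_\Theta(v^\Theta_{x,\xi}-u_{x,\xi})$. Since $g_t$ is affine in each coordinate, for all $\gamma\in\mathcal P$,
\begin{equation}\label{eq:affine}
\gamma(u_{x,\xi})=g_t(\xi^{x\leftarrow\gamma}),\qquad
\gamma(v^\Theta_{x,\xi})=g_t\bigl(\Theta(\xi^{x\leftarrow\gamma})\bigr).
\end{equation}
Consider the functional
\[
\Psi_t(\xi)=\sum_{x\in V}\Ent_m(u_{x,\xi}).
\]
If $\Theta$ is the exchange associated with a transposition $\tau$, then $v^\Theta_{x,\xi}=u_{\tau(x),\Theta\xi}$ for all $x$. If $\Theta$ is the reset at $z$, then $v^\Theta_{x,\xi}=u_{x,\Theta\xi}$ for $x\ne z$, while $v^\Theta_{z,\xi}$ is constant. In both cases $\sum_x\Ent_m(v^\Theta_{x,\xi})\le\Psi_t(\Theta\xi)$. By the definition of $B$,
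\begin{equation}\label{eq:dissPsi}
(\hat\cL-\partial_t)\Psi_t(\xi)\ge\sum_\Theta r_\Theta\sum_{x\in V}B(v^\Theta_{x,\xi},u_{x,\xi}).
\end{equation}
A direct computation also gives
\begin{equation}\label{eq:dissEnt}
(\hat\cL-\partial_t)(g_t\ln g_t)(\xi)=\sum_\Theta r_\Theta\,b\bigl(g_t(\Theta\xi),g_t(\xi)\bigr).
\end{equation}

We compare \eqref{eq:dissPsi} and \eqref{eq:dissEnt} move by move. If $\Theta$ exchanges $x$ and $y$, take $\alpha=\xi_x$ and $\beta=\xi_y$. If $\Theta$ is the reset at $x$, take $\alpha=\xi_x$ and $\beta=\rho_x$. In both cases $\Theta$ fixes $\xi^{x\leftarrow\beta}$, so \eqref{eq:affine} gives
\[
\beta(u_{x,\xi})=\beta(v^\Theta_{x,\xi}),\qquad
\alpha(u_{x,\xi})=g_t(\xi),\qquad
\alpha(v^\Theta_{x,\xi})=g_t(\Theta\xi).
\]
Apply Lemma~\ref{lem:bregman} at this site $x$, and discard the other sites in \eqref{eq:dissPsi}. This yields
\[
(\hat\cL-\partial_t)(g_t\ln g_t)\le\tfrac12K^7(\hat\cL-\partial_t)\Psi_t\qquad\text{on }\cR^V.
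\]
Integrating against $\hat\mu$ removes the terms in $\hat\cL$. As $t\to\infty$, we have $g_t\to\mu(f)$ and $\Psi_t\to0$. Integrating over $t\in[0,\infty)$ thus gives
\[
\Ent_{\hat\mu}(\hat f)\le\tfrac12K^7\hat\mu(\Psi_0).
\]
At time $0$, the function $u_{x,\xi}$ is the $\nu_\xi$-average of the functions $a\mapsto f(\eta^{x\leftarrow a})$. By the convexity of $\Ent_m$ and \eqref{eq:mixture}, $\hat\mu(\Psi_0)\le\sum_x\mu(\Ent_xf)$. The theorem follows from \eqref{eq:split}, since $K+K^7/2\le2K^7$.
\end{proof}

\subsection{From one-site updates to the Dirichlet form}

The idea of carrying one-site updates to a reservoir is used on the segment in \cite{GJMM}. With Proposition~\ref{prop:moving}, it gives the correct order on every network.

\begin{lem}\label{lem:compare}
For every $f$,
\[
\sum_{x\in V}\mu(\Var_xf)\le\frac{2K^6M_K^2}{\lambda}\,\cE(f).
\]
\end{lem}

\begin{proof}
Set $\sigma_x=\mu(\Var_xf)^{1/2}$ and $d_{xy}=\|\nabla_{xy}f\|$. For $z\in\partial V$, define $e_z\ge0$ by
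\[
e_z^2=\frac12\sum_a\rho_z(a)\,\mu\Bigl(\bigl(f(\eta^{z\leftarrow a})-f(\eta)\bigr)^2\Bigr).
\]
Since $\mu(\cL(f^2))=0$, we have
\begin{equation}\label{eq:form}
\cE(f)=\frac12\sum_{\{x,y\}}c_{xy}d_{xy}^2+\sum_{z\in\partial V}\kappa_ze_z^2.
\end{equation}
From $\rho_z\ge m/K$ and \eqref{eq:energy} with $A=\{z\}$, we get $\sigma_z\le Ke_z$.

Let $x\ne z$ and $\mu'=\mu^{\{x,z\}}$. For $y\in\{x,z\}$, the map $N_y(f)=\mu'(\Var_yf)^{1/2}$ is a seminorm bounded by the norm of $L^2(\mu')$. As $\mu'$ is invariant under the exchange of $x$ and $z$, we have $N_x(f+\nabla_{xz}f)=N_z(f)$. Hence
\[
N_x(f)\le N_z(f)+\|\nabla_{xz}f\|_{L^2(\mu')}.
\]
By \eqref{eq:energy}, this gives $\sigma_x\le K^2(\sigma_z+d_{xz})\le K^3(e_z+d_{xz})$.

Now define
\[
U_x=\min\Bigl\{e_{x_\ell}+\sum_{i=1}^\ell d_{x_{i-1}x_i}\Bigr\},
\]
where the minimum is over all paths $x=x_0,\dots,x_\ell\in\partial V$ with $\ell\ge0$ and $c_{x_{i-1}x_i}>0$. It is attained on a path without repeated sites. The preceding bounds and Proposition~\ref{prop:moving} give $\sigma_x\le K^3M_KU_x$.

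By construction, $|U_x-U_y|\le d_{xy}$ whenever $c_{xy}>0$, and $U_z\le e_z$ on $\partial V$. So \eqref{eq:form} gives $\lambda\sum_xU_x^2\le Q(U)\le2\cE(f)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tensor} to $1+\varepsilon f$ and let $\varepsilon\to0$. This gives $\Var_\mu(f)\le2K^7\sum_x\mu(\Var_xf)$, and Lemma~\ref{lem:compare} yields $\CP\le4K^{13}M_K^2/\lambda$.

By \cite[Theorem A.1]{DSC}, every $u:S\to\mathbb R$ satisfies
\[
\Ent_m(u^2)\le\frac{\ln(1/p-1)}{1-2p}\Var_m(u),
\]
where the constant is read as $2$ when $p=1/2$. This constant is at most $2+\ln(1/p)\le4\ln(1/p)$. Theorem~\ref{thm:tensor} applied to $f^2$, followed by Lemma~\ref{lem:compare}, gives the bound on $\CLS$ with
\begin{equation}\label{eq:AK}
A_K=16K^{13}M_K^2.
\end{equation}
Finally, the series in \eqref{eq:MK} is at most $(C\theta K^2)^{2\theta+2}$, and $1\le\theta\le3\log_2(2K)$. Hence $A_K\le\exp(C\ln^2(2K))$ for another universal constant $C$.
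\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynamics}]
The first two inequalities hold for any finite irreducible chain, reversible or not, with $\CLS\le T$; see \cite[Section 3]{DSC}. The deduction of the third is also standard, and we recall it.

Let $h_t^\eta=P_t(\eta,\cdot)/\mu$ and $t_0=\frac T2\ln(1+|V|\ln(K/p))$. By \eqref{eq:mixture}, $\mu(\eta)\ge(p/K)^{|V|}$. Hypercontractivity and duality give $\|h_{t_0}^\eta\|\le\mu(\eta)^{-1/q}\le e$, where $q=1+e^{2t_0/T}$. The Poincaré inequality then gives $\|h_{t/2}^\eta-1\|\le e^{1-s}$. The same bound holds for the densities $h_{t/2}^{*\eta'}$ of the reversed chain. It remains to apply the Cauchy--Schwarz inequality to
\[
\frac{P_t(\eta,\eta')}{\mu(\eta')}-1=\mu\bigl((h_{t/2}^\eta-1)(h_{t/2}^{*\eta'}-1)\bigr).\qedhere
\]
\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

\subsection{Optimality on every network}

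We first find a set of small capacity, by Maz'ya's dyadic truncation \cite{Mazya}.

\begin{lem}\label{lem:capacity}
There are a non-empty set $A\subset V$ and a function $\phi:V\to[0,1]$, equal to $1$ on $A$, such that $Q(\phi)\le16\lambda|A|$.
\end{lem}

\begin{proof}
Since $Q(|u|)\le Q(u)$, the minimum defining $\lambda$ is attained at some $u\ge0$. For $k\in\mathbb Z$, let
\[
\phi^k=\min\{(2^{-k}u-1)_+,1\},\qquad A_k=\{u\ge2^{k+1}\},
\]
so that $\phi^k=1$ on $A_k$. We have $u=\sum_k2^k\phi^k$, and each $\phi^k$ is a non-negative, non-decreasing function of $u$. Therefore
\[
\sum_k4^kQ(\phi^k)\le Q(u)=\lambda\sum_xu_x^2\le16\lambda\sum_k4^k|A_k|.
\]
Hence $Q(\phi^k)\le16\lambda|A_k|$ for some $k$ with $A_k\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix a species $a$ with $m(a)=p$, and let $\zeta_x=\mathbf 1_{\{\eta_x=a\}}$. Let $u$ be an eigenvector associated with $\lambda$, and set $F=\sum_xu_x\zeta_x$. By \eqref{eq:L}, the function $\cL F+\lambda F$ is constant, so $\cE(F)=\lambda\Var_\mu(F)$. Thus $\CP\ge1/\lambda$, and consequently $\lambda\CLS\ge2$.

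Now take $A$ and $\phi$ from Lemma~\ref{lem:capacity}, and let
\[
f=\prod_{x\in V}\bigl(1+p^{-1/2}\phi_x\zeta_x\bigr).
\]
Let $f_{xy}\le f$ be the same product without the factors $x$ and $y$. Then
\[
\nabla_{xy}f=p^{-1/2}(\phi_y-\phi_x)(\zeta_x-\zeta_y)f_{xy}.
\]
By \eqref{eq:energy}, the conditional probability of $\{\zeta_x=1\}$ given the other coordinates lies in $[p/K,Kp]$. Hence $\|\nabla_{xy}f\|^2\le2K(\phi_x-\phi_y)^2\mu(f^2)$. In the same way $e_z^2\le K\phi_z^2\mu(f^2)$ for $z\in\partial V$. By \eqref{eq:form},
\[
\cE(f)\le KQ(\phi)\mu(f^2)\le16K\lambda|A|\,\mu(f^2).
\]

Let $\pi=f^2\mu/\mu(f^2)$. For $x\in A$, the conditional odds of $\{\zeta_x=1\}$ under $\pi$ are at least $(p/K)(1+p^{-1/2})^2\ge1/K$, so $\pi(\zeta_x)\ge1/(2K)$. Put $G=\ln(1/p)\sum_{x\in A}\zeta_x$. By \eqref{eq:mixture}, $\mu(e^G)\le(1+K)^{|A|}$. The variational formula for entropy gives
\[
\frac{\Ent_\mu(f^2)}{\mu(f^2)}\ge\pi(G)-\ln\mu(e^G)\ge|A|\Bigl(\frac{\ln(1/p)}{2K}-K\Bigr).
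\]
It follows that $\ln(1/p)\le32K^2\lambda\CLS+2K^2\le33K^2\lambda\CLS$.
\end{proof}

\subsection{A strongly driven tree}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $V$ be the rooted binary tree of depth $n$, with unit conductances, and let $|x|$ be the depth of $x$. Attach to the root a reservoir of rate $1$ and density $2\varepsilon$. Attach to each leaf a reservoir of rate $2$ and density $2^{-n-1}\varepsilon$. For $\varepsilon\le1/4$, Assumption~\ref{assu:K} holds with $m(1)=\varepsilon$ and $K=2^{n+1}$.

The matrix of $Q$ is $3I$ minus the adjacency matrix of a subtree of the $3$-regular tree. The latter has norm at most $2\sqrt2$, so $\lambda\ge3-2\sqrt2$.

The equations $\mu(\cL\eta_x)=0$ form a linear system for the means, whose unique solution is $\mu(\eta_x)=2^{-|x|}\varepsilon$. By \eqref{eq:mixture}, $\mu(\eta_x\eta_y)\le4\varepsilon^2$ for $x\ne y$. Let
\[
s_k=\sin\frac{\pi(k+1)}{n+2}\quad(-1\le k\le n+1),\qquad F=\sum_xs_{|x|}\eta_x.
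\]
There are $2^{k+1}$ edges between depths $k$ and $k+1$. The endpoints of each differ with probability $3\cdot2^{-k-1}\varepsilon+O(\varepsilon^2)$. The total jump rate between these depths is therefore $3\varepsilon+O(\varepsilon^2)$. The same value is found for the flips at the root, and for the flips at all the leaves together. As $\varepsilon\to0$ with $n$ fixed, we obtain
\[
\Var_\mu(F)=\varepsilon\sum_{k=0}^ns_k^2+O(\varepsilon^2),\qquad
\cE(F)=\frac{3\varepsilon}2\sum_{k=-1}^{n}(s_{k+1}-s_k)^2+O(\varepsilon^2).
\]
The ratio $\cE(F)/\Var_\mu(F)$ tends to $6\sin^2\frac{\pi}{2(n+2)}\le\frac{3\pi^2}{2(n+2)^2}$. Since $2(3-2\sqrt2)/(3\pi^2)>1/100$, the claim holds for $\varepsilon$ small enough.
\end{proof}

\appendix

\section{The moving particle lemma}\label{sec:moving}

\begin{proof}[Proof of Proposition~\ref{prop:moving}]
For $0\le i<j\le\ell$, write
\[
\nabla_{ij}=\nabla_{x_ix_j},\qquad d_{ij}=\|\nabla_{ij}f\|,\qquad
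w_{ij}=\sum_{k=i+1}^jd_{k-1,k}.
\]
We must show that $d_{0\ell}\le M_Kw_{0\ell}$.

\medskip\noindent\emph{Step 1: a bound with polynomial loss.}
Let $i<k<j$. The exchange of $x_i$ and $x_j$ is obtained by exchanging successively the pairs $(x_i,x_k)$, $(x_k,x_j)$ and $(x_i,x_k)$. By \eqref{eq:energy}, composing a function with a permutation of three coordinates multiplies its norm by at most $K^3$. A telescoping sum therefore gives $d_{ij}\le2K^3(d_{ik}+d_{kj})$. Taking $k$ in the middle and iterating, we get
\begin{equation}\label{eq:crude}
d_{ij}\le(2K^3)^{\lceil\log_2(j-i)\rceil}w_{ij}\le\bigl(2(j-i)\bigr)^\theta w_{ij}.
\end{equation}
In particular $\nabla_{ij}f=0$ whenever $w_{ij}=0$. Such pairs are omitted from the sums below.

\medskip\noindent\emph{Step 2: a random exchangeable set.}
Sample $\xi$ from $\hat\mu$ and then $\eta$ from $\nu_\xi$, so that $\eta$ has law $\mu$. Given $(\xi,\eta)$, mark each site $x$ independently with probability
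\[
\frac{m(\eta_x)}{K\,\xi_x(\eta_x)}\in[K^{-2},1],
\]
and let $Z$ be the set of marked sites. Given $\xi$, the pairs $(\eta_x,\mathbf 1_{\{x\in Z\}})$ are independent, and
\[
\mathbb P(\eta_x=a,\ x\in Z\mid\xi)=m(a)/K.
\]
Hence, given $Z$, the coordinates in $Z$ are i.i.d.\ with law $m$ and independent of the others. The conditional law of $\eta$ is thus invariant under all permutations of $Z$. We denote its $L^2$ norm by $\|\cdot\|_Z$.

Let $E$ be the event that $x_0$ and $x_\ell$ are both marked. Let $E_{ij}$ be the event that no $x_k$ with $i<k<j$ is marked. For every configuration $\eta$,
\begin{equation}\label{eq:marks}
\mathbb P(E\mid\eta)\ge K^{-4},\qquad
\mathbb P(E_{ij}\mid\eta)\le(1-K^{-2})^{j-i-1}.
\end{equation}

\medskip\noindent\emph{Step 3: travelling along the marked sites.}
On $E$, let $0=i_0<\dots<i_n=\ell$ be the indices of the marked sites of the path, and let $\tau_k$ exchange $x_{i_{k-1}}$ and $x_{i_k}$. The exchange of $x_0$ and $x_\ell$ equals
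\[
\tau_1\cdots\tau_{n-1}\tau_n\tau_{n-1}\cdots\tau_1.
\]
Each factor preserves the conditional law of $\eta$ given $Z$. By the triangle and Cauchy--Schwarz inequalities,
\[
\|\nabla_{0\ell}f\|_Z^2
\le\Bigl(2\sum_{k=1}^n\|\nabla_{i_{k-1}i_k}f\|_Z\Bigr)^2
\le4w_{0\ell}\sum_{k=1}^n\frac{\|\nabla_{i_{k-1}i_k}f\|_Z^2}{w_{i_{k-1}i_k}}.
\]
A pair $(i,j)$ can appear in the last sum only on the event $E_{ij}$. Multiply by $\mathbf 1_E$ and take expectations. Using \eqref{eq:marks} and then \eqref{eq:crude}, we obtain
\begin{align*}
K^{-4}d_{0\ell}^2
\le\mathbb E\bigl[\mathbf 1_E(\nabla_{0\ell}f)^2\bigr]
&\le4w_{0\ell}\sum_{i<j}\frac{\mathbb E\bigl[\mathbf 1_{E_{ij}}(\nabla_{ij}f)^2\bigr]}{w_{ij}}\\
&\le4w_{0\ell}\sum_{i<j}(1-K^{-2})^{j-i-1}\bigl(2(j-i)\bigr)^{2\theta}w_{ij}.
\end{align*}
Each edge of the path lies in at most $r$ intervals of length $r$, so $\sum_iw_{i,i+r}\le rw_{0\ell}$. Grouping the terms according to $r=j-i$ gives $d_{0\ell}^2\le M_K^2w_{0\ell}^2$.
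\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BBL} J. Borcea, P. Brändén and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem{CMT} P. Caputo, G. Menz and P. Tetali. Approximate tensorization of entropy at high temperature. \emph{Ann. Fac. Sci. Toulouse Math.} 24, 2015.

\bibitem{Derrida} B. Derrida. Non-equilibrium steady states: fluctuations and large deviations of the density and of the current. \emph{J. Stat. Mech.} P07023, 2007.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 1996.

\bibitem{FG} S. Floreani and A. González Casanova. Non-equilibrium steady state of the symmetric exclusion process with reservoirs. Preprint, 2023.

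\bibitem{GNS} N. Gantert, E. Nestoridi and D. Schmid. Mixing times for the simple exclusion process with open boundaries. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{GRT} C. Giardinà, F. Redig and B. van Tol. Intertwining and propagation of mixtures for generalized KMP models and harmonic models. Preprint, 2024.

\bibitem{GJMM} P. Gonçalves, M. Jara, R. Marinho and O. Menezes. Sharp convergence to equilibrium for the SSEP with reservoirs. arXiv:2110.06353, 2021.

\bibitem{HS} J. Hermon and J. Salez. Modified log-Sobolev inequalities for strong-Rayleigh measures. \emph{Ann. Appl. Probab.} 33, 2023.

\bibitem{HolleyStroock} R. Holley and D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.} 46, 1987.

\bibitem{LeeYau} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.} 26, 1998.

\bibitem{Mazya} V. G. Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

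\bibitem{Quastel} J. Quastel. Bulk diffusion in a system with site disorder. \emph{Ann. Probab.} 34, 2006.

\bibitem{Salez} J. Salez. Universality of cutoff for exclusion with reservoirs. \emph{Ann. Probab.} 51, 2023.

\bibitem{SS} L. J. Schulman and A. Sinclair. Mixing times and spectra of non-equilibrium symmetric exclusion processes on general graphs. arXiv:2607.22991, 2026.

\bibitem{Spohn} H. Spohn. Long range correlations for stochastic lattice gases in a non-equilibrium steady state. \emph{J. Phys. A} 16, 1983.

\bibitem{Tran} H.-Q. Tran. Cutoff for the non reversible SSEP with reservoirs. \emph{Electron. J. Probab.} 28, no.~152, 2023.

\end{thebibliography}

\end{document}
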